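\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\E}{\mathsf{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Trivial colors in Kneser graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kiselev and Kupavskii bounded from below the number of non-trivial intersecting
families needed to cover $\binom{[n]}{k}$, and deduced that every optimal coloring
of the Kneser graph $KG_{n,k}$ has a trivial color once $n>(2+o(1))k^2$. We give a
short self-contained proof of their theorem, based on a random ordering of the
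ground set that is stopped early. The argument also removes their upper
restriction on $n$ and locates the threshold at $2k^2+O(k\ln^2k)$.
\end{abstract}

\section{Introduction}

We write $[n]$ for $\{1,\ldots,n\}$ and $\binom{[n]}{k}$ for the family of its
$k$-element subsets. For $n\ge 2k$, the {\it Kneser graph} $KG_{n,k}$ has vertex set
$\binom{[n]}{k}$, and two sets are adjacent if they are disjoint. Lov\'asz
\cite{Lova} proved that its chromatic number is $n-2k+2$.

A color class in a proper coloring of $KG_{n,k}$ is an {\it intersecting family}:
no two of its members are disjoint. A family is {\it trivial} if some element
belongs to all of its members, and {\it non-trivial} otherwise. Two quantities
measure how hard it is to avoid trivial colors. Let $n(k)$ be the largest $n$ for
which $KG_{n,k}$ has a proper coloring with $n-2k+2$ colors, all of them
non-trivial. Let $m(n,k)$ be the least number of colors in a proper coloring of
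$KG_{n,k}$ with only non-trivial colors.

Kiselev and Kupavskii \cite{KK1} asked for the value of $n(k)$ and showed that
$n(k)\ge 2(k-1)^2$ for $k\ge3$. The question about $m(n,k)$ is due to Katona.
Sanders \cite{Sanders} proved that $m(n,k)=\frac{n^2}{2k(k-1)}+O_k(n)$ for fixed
$k\ge 3$, but the lower bound there is informative only when $n$ is exponentially
large in $k$ (see the account in \cite{KK2}). The main result of \cite{KK2} reaches
down to $n$ of order $k^2$.

\begin{thm}[Kiselev and Kupavskii \cite{KK2}]\label{thmmain}
Suppose that $n\ge k$ are sufficiently large and $n<e^{k^{0.1}/10}$. Set
$$\eps:=\frac5{\ln k}\qquad\text{and}\qquad
m:=\frac{n^2}{2k(k-1)}\Big(1-\frac{\eps k^2}{n}\Big).$$
Then $\binom{[n]}{k}$ is not a union of at most $m$ non-trivial intersecting
families. Consequently, $m(n,k)>m$.
\end{thm}

From this they obtained $n(k)<(2+\eps)k^2$ for large $k$. The purpose of this note
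is to give a simpler proof of Theorem~\ref{thmmain}. We derive it from a single
inequality with a free parameter, and other values of the parameter give the
following sharper bounds.

\begin{thm}\label{thmsharp}
Let $k$ be sufficiently large.
\begin{itemize}
\item[(a)] If $n\ge 10k^2$, then at least $\frac{n(n-k+1)}{2k(k-1)}$ non-trivial
intersecting families are needed to cover $\binom{[n]}{k}$.
\item[(b)] If $n\ge 2k^2+51k\ln^2k$, then more than $n$ such families are needed.
Consequently, $n(k)=2k^2+O(k\ln^2k)$.
\end{itemize}
\end{thm}

The bound in (a) exceeds the one in Theorem~\ref{thmmain}, and
$10k^2<e^{k^{0.1}/10}$ for large $k$. Thus the upper restriction on $n$ in
Theorem~\ref{thmmain} can be dropped, as was anticipated in \cite{KK2}.

Let us compare the two proofs. The one in \cite{KK2} splits each family into a part
that is accounted for by $k$ edges of a graph and a remainder. Its hard step is to
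show that the remainders contain only a small fraction of the independent $k$-sets
of the graph. This is done by a recursive decomposition into disjoint subfamilies,
whose sizes are compared using the clique-counting inequality of Khad\v ziivanov and
Nikiforov. Inozemtsev and Kupavskii \cite{IK} later used the same tools to study
unions of intersecting families.

We keep the graph, but we never count its independent sets. Instead, we take a
sparse random subset $W$ of $[n]$, which is unlikely to contain any set from a
remainder, and find a large independent set inside $W$. The ingredients have the
following origins. Lemma~\ref{lemgraph}, including its threshold $\sqrt k$, is a
recast form of the splitting lemma of \cite{KK2}. Lemma~\ref{lemcover} is a
probabilistic version of the branching argument of Erd\H os and Lov\'asz \cite{EL},
which also underlies the decomposition in \cite{KK2}. The independent set comes from
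the random-ordering proof of the Caro--Wei bound (see \cite{AS}), which we stop
early. A random subset appears in \cite{KK2} as well, where it is combined with
Spencer's deletion argument to give the weaker bound $n^2/(8k^2)$. Our proof of
Theorem~\ref{thmmain} does not quote any of these results.

Section~\ref{sec2} shows that Theorem~\ref{thmsharp}(a) is tight and is not used
elsewhere. Section~\ref{sec3} contains the whole proof of Theorem~\ref{thmmain}, and
Section~\ref{sec4} gives the calculations for Theorem~\ref{thmsharp}.

\section{A construction}\label{sec2}

The following is a variant of the block construction from \cite{KK1}.

\begin{prop}
Let $k\ge2$, $r\ge1$ and $n=(k-1)(2kr+1)$. Then $\binom{[n]}{k}$ is a union of
$rn=\frac{n(n-k+1)}{2k(k-1)}$ non-trivial intersecting families.
\end{prop}

\begin{proof}
Divide $[n]$ into $k-1$ blocks, each identified with $\mathbb Z_{2kr+1}$. For
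$x\in[n]$ and $0\le j<r$, let $F_{x,j}:=\{x+jk+1,\ldots,x+jk+k\}$, taken in the
block of $x$. The family
$$\{F_{x,j}\}\cup\Big\{A\in\tbinom{[n]}{k}: x\in A,\ A\cap F_{x,j}\ne\varnothing\Big\}$$
is intersecting and non-trivial. Every $k$-set has two elements in a common block.
They can be written as $x$ and $x+i$ with $1\le i\le kr$, so the set belongs to one
of these $rn$ families.
\end{proof}

\section{Proof of Theorem~\ref{thmmain}}\label{sec3}

Both theorems follow from the next inequality.

\begin{thm}\label{thmkey}
Let $n\ge k\ge2$, let $m>0$ be real, and suppose that $\binom{[n]}{k}$ is a union of
at most $m$ non-trivial intersecting families. Let $0<p<1$ and set
$$d:=\frac{2km}{n},\qquad \delta:=\big(1-(1-p)^k\big)^{\sqrt k}.$$
Then
\begin{equation}\label{eqkey}
\frac{n}{d+1}\Big(1-(1-p)^{d+1}\Big)\le k-1+nm\delta.
\end{equation}
\end{thm}

We first deduce Theorem~\ref{thmmain}. Suppose that it fails. Then $m>0$, that is,
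$n>\eps k^2$, and we have $d=\frac{n-\eps k^2}{k-1}$. Choose
$p:=\frac1{\eps k}=\frac{\ln k}{5k}<\frac12$. Since
$(1-p)^d\le e^{-pd}\le\frac1{1+pd}$, the left-hand side of \eqref{eqkey} is at least
$$\frac n{d+1}\Big(1-\frac{1-p}{1+pd}\Big)=\frac n{d+1/p}
=\frac{(k-1)n}{n-\eps k}>k-1+\frac1n.$$
On the other hand, $(1-p)^k\ge e^{-2pk}=k^{-0.4}$, and so
$\delta\le e^{-k^{0.1}}<n^{-10}$. As $m<n^2$, the right-hand side of \eqref{eqkey}
is less than $k-1+n^{-7}$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thmkey}}

Give the elements $v\in[n]$ independent labels $t_v$, uniform on $[0,1]$, and let
$$W:=\{v\in[n]:t_v<p\}.$$
Thus $W$ contains each element independently with probability $p$. A {\it cover} of
a family is a subset of $[n]$ that meets all of its members. We call a cover
{\it small} if it has at most $\sqrt k$ elements.

\begin{lemma}\label{lemcover}
Let $\ff\subset\binom{[n]}{k}$, and suppose that $Y\subset[n]$ contains no small
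cover of $\ff$. Then $W\cap Y$ is a cover of $\ff$ with probability at most $\delta$.
\end{lemma}

\begin{proof}
We search for elements of $W\cap Y$ in $\lfloor\sqrt k\rfloor+1$ rounds, one element
per round. At the start of a round we have found at most $\sqrt k$ elements, all in
$Y$, so some $F\in\ff$ avoids them. Test the previously untested elements of
$F\cap Y$ for membership in $W$, one at a time, and end the round at the first one
that lies in $W$. If there is none, the search fails. In that case $F$ is disjoint
from $W\cap Y$, because the only tested elements that lie in $W$ are those we found.

Whatever happened earlier, a round fails with probability at least $(1-p)^k$. For
$W\cap Y$ to be a cover, all rounds must succeed, and this has probability at most
$\delta$.
\end{proof}

\begin{lemma}\label{lemgraph}
For every non-trivial intersecting family $\ff\subset\binom{[n]}{k}$ there is a
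graph on $[n]$, not depending on $W$ and with at most $k$ edges, such that with
probability at least $1-\delta$ every member of $\ff$ that lies inside $W$ contains
an edge.
\end{lemma}

\begin{proof}
Suppose first that every $x\in[n]$ is avoided by some small cover $T_x$. Fix a small
cover $T$ and join each $x\in T$ to all elements of $T_x$. This gives at most
$\sqrt k\cdot\sqrt k=k$ edges. Every member of $\ff$ contains some $x\in T$ and some
$y\in T_x$, and hence an edge.

Otherwise there is an $x$ such that $Y:=[n]\setminus\{x\}$ contains no small cover.
Since $\ff$ is non-trivial, some $F_0\in\ff$ avoids $x$. Join $x$ to the $k$
elements of $F_0$. Suppose that a member $F\subset W$ of $\ff$ contains no edge. As
$F$ meets $F_0$, we have $x\notin F$, and so $F\subset W\cap Y$. But $F$ is a cover
of the intersecting family $\ff$, so $W\cap Y$ is a cover too. By
Lemma~\ref{lemcover}, this has probability at most $\delta$.
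\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmkey}]
Let $H$ be the union of the graphs that Lemma~\ref{lemgraph} assigns to the given
families. It has at most $km$ edges, so its average degree is at most $d$. The set
$$I:=\{v\in W: t_v<t_u\text{ for every neighbor $u$ of $v$ in $H$}\}$$
contains no edge of $H$. We estimate $\E|I|$ in two ways.

Every $k$-set belongs to one of the families. Hence, with probability at least
$1-m\delta$, every $k$-subset of $W$ contains an edge of $H$, and then $|I|\le k-1$.
Since $|I|\le n$ always, we get
$$\E|I|\le k-1+nm\delta.$$
Given $t_v=t<p$, the element $v$ lies in $I$ with probability $(1-t)^{\deg v}$. The
function $z\mapsto(1-t)^z$ is convex and non-increasing, so
$$\E|I|=\int_0^p\sum_{v\in[n]}(1-t)^{\deg v}\,\mathrm dt
\ge n\int_0^p(1-t)^d\,\mathrm dt=\frac n{d+1}\Big(1-(1-p)^{d+1}\Big).$$
Together these two estimates give \eqref{eqkey}.
\end{proof}

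\section{Proof of Theorem~\ref{thmsharp}}\label{sec4}

We specify $p$ through $q:=(1-p)^k$, which may be any number in $(0,1)$. Note that
$\delta=(1-q)^{\sqrt k}\le e^{-q\sqrt k}$. Throughout, $k$ is sufficiently large.

\medskip
{\bf Part (a).} Suppose that fewer families suffice. Their number is an integer, so
Theorem~\ref{thmkey} applies with
$$m:=\frac{n(n-k+1)-1}{2k(k-1)},\qquad d+1=\frac{n^2-1}{n(k-1)}\ge\frac nk.$$
Choose $q:=(2n^2)^{-k^2/n}$. Then $(1-p)^{d+1}\le q^{n/k^2}=\frac1{2n^2}$, and the
left-hand side of \eqref{eqkey} is at least
$$(k-1)\,\frac{n^2-1/2}{n^2-1}>k-1+n^{-2}.$$
As $m<n^2$, we reach a contradiction once we show that $\delta\le n^{-5}$.

If $10k^2\le n\le k^4$, then $q\ge(200k^4)^{-1/10}\ge k^{-0.4}/2$, because
$\ln(2n^2)/n$ decreases in $n$. Hence
$\delta\le e^{-k^{0.1}/2}\le k^{-20}\le n^{-5}$. If $n>k^4$, then
$$1-q\le\frac{k^2\ln(2n^2)}{n}\le\frac{\ln(2n^2)}{\sqrt n}\le n^{-1/3},$$
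and hence $\delta\le n^{-\sqrt k/3}\le n^{-5}$.

\medskip
{\bf Part (b).} Suppose that at most $n$ families suffice. By part (a), we have
$n<10k^2$. Apply Theorem~\ref{thmkey} with $m:=n$, so that $d=2k$, and with
$q:=5\ln k/\sqrt k$. Then $\delta\le k^{-5}$, and $nm\delta\le100/k\le1/2$. Since
$(1-p)^{d+1}\le q^2$, inequality \eqref{eqkey} gives
$$n\Big(1-\frac{25\ln^2k}{k}\Big)\le(2k+1)\Big(k-\frac12\Big)<2k^2.$$
Therefore $n<2k^2+51k\ln^2k$, as required. The estimate for $n(k)$ follows by
combining this with the bound $n(k)\ge2(k-1)^2$ from \cite{KK1}. \qed

\end{document}
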